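\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\di}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Vol}[2]{\mathrm{Vol}_{#1}\left(#2\right)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\title{Minimal central slices of convex bodies in Löwner position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that among all $n$-dimensional convex bodies in Löwner position, the regular simplex has the smallest $k$-dimensional central section whenever $100\leq k\leq n$. The minimum is attained parallel to a $k$-face. For smaller $k$, the same bound holds up to the factor $0.92$. This extends both Barthe's outer volume ratio theorem and the simplex slicing theorem of Ambrus and Gárgyán. The proof combines Barthe's transport map with an argument of Alexandrov--Bakelman--Pucci type in the directions orthogonal to the section, which reduces the problem to an inequality for the Gaussian hazard rate.
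\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Delta_n\subset\R^{n+1}$ be the regular simplex whose vertices are the standard basis vectors. Writing $\one=(1,\ldots,1)$, its centroid is $o=\frac1{n+1}\one$, and its circumscribed ball is
\[
B=\{x\in\R^{n+1}:\ \ip x\one=1,\ |x|\leq1\}.
\]
We say that an $n$-dimensional convex body $K\subset B$ is in \emph{Löwner position} if $B$ is the ellipsoid of least volume containing $K$. The simplex $\Delta_n$ is in this position, and so is a suitable affine image of any $n$-dimensional convex body. A \emph{central $k$-section} of $K$ is a set $K\cap(o+H)$, where $H\subset\one^\perp$ is a $k$-dimensional linear subspace. We ask how small such a section can be when both $K$ and $H$ vary.

There is a natural candidate. If $H$ is parallel to a $k$-face of $\Delta_n$, then $\Delta_n\cap(o+H)$ is a copy of that face scaled by $\frac{k+1}{n+1}$, so its volume is
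\[
V_{n,k}:=\frac{\sqrt{k+1}}{k!}\Big(\frac{k+1}{n+1}\Big)^{k}.
\]
Barthe~\cite{Barthe} proved that this value is minimal when $k=n$ and $K$ is arbitrary. Ambrus and Gárgyán~\cite{AG} recently proved that it is minimal when $k=n-1$ and $K=\Delta_n$. Our main result covers all bodies and all codimensions.

\begin{theorem}\label{th:main}
Let $K$ be an $n$-dimensional convex body in Löwner position, and let $H\subset\one^\perp$ be a linear subspace of dimension $k\geq1$. If $k\geq100$, or if $k\in\{1,n\}$, then
\begin{equation}\label{eq:main}
\Vol k{K\cap(o+H)}\geq V_{n,k}.
\end{equation}
For $k\geq100$, equality holds if and only if the section is a translate of $\frac{k+1}{n+1}S$, where $S$ is a regular $k$-simplex of edge length $\sqrt2$ whose vertices lie in $K\cap\partial B$. Furthermore, for every $k$,
\begin{equation}\label{eq:main-all}
\Vol k{K\cap(o+H)}\geq\max\bigg\{\frac{\sqrt{2\pi}}{\e},\sqrt{\frac{k+1}{n+1}}\bigg\}\,V_{n,k}>0.92\,V_{n,k}.
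\end{equation}
\end{theorem}

The threshold $100$ does not depend on $n$. We expect \eqref{eq:main} to hold in the remaining range $2\leq k\leq99$, $k<n$, too, but there we prove only \eqref{eq:main-all}.

\subsection{Terminology and history}

Sharp lower bounds for central sections have mostly been obtained for one body at a time. The model result is Vaaler's theorem~\cite{Vaaler} that coordinate sections of the cube are minimal in every dimension. We refer to the surveys~\cite{NT,Marichal} for an overview.

For the simplex, Webb~\cite{Webb} represented hyperplane sections through sums of independent exponential random variables, and found the maximal ones. Brzezinski~\cite{Brz} bounded the minimal ones from below by about $0.78\,V_{n,n-1}$, and Tang~\cite{Tang} improved the factor to $1-o(1)$. The exact minimum was determined in~\cite{AG}, by showing that a critical normal vector has at most three distinct nonzero coordinates. In higher codimension, Dirksen~\cite{Dirksen} gave upper bounds, while Barvinok and Rudelson~\cite{BR} estimated the volume of any bounded section of the orthant up to a factor exponential in the codimension.

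Results for arbitrary bodies rest on John's theorem~\cite{John} and its converse~\cite{Ball92}. We use them in the lifted form that goes back to Ball~\cite{Ball91}: a convex body $K\subset B$ is in Löwner position exactly when there are finitely many points $u_j\in K$ and weights $c_j>0$ with
\begin{equation}\label{eq:John}
|u_j|=1,\qquad \ip{u_j}\one=1,\qquad \sum_jc_j\,u_j\otimes u_j=I_{n+1}.
\end{equation}
In particular, $\sum_jc_j=n+1$ and $\sum_jc_ju_j=\one$. Throughout the paper, we fix such a system, and we let
\[
C=\Big\{\sum_jt_ju_j:\ t_j\geq0\Big\}.
\]
The point $\one$ is interior to the cone $C$. For $K=\Delta_n$, this cone is the positive orthant.

Ball~\cite{Ball89,Ball91} combined John's theorem with the Brascamp--Lieb inequality to bound volumes and sections from above when the \emph{inscribed} ellipsoid is a ball. Barthe's reverse inequality~\cite{Barthe} gives the dual statements. In particular, $\Vol nK\geq\Vol n{\Delta_n}$ in Löwner position, with equality only for regular simplices; see also~\cite{LYZ}. This line was continued in~\cite{AB,ABC}, and yields lower bounds for \emph{projections} in Löwner position~\cite{AB}. It does not bound sections from below, since a section may be much smaller than the corresponding projection. The Fourier methods of \cite{Tang,AG} do not apply to general bodies either, as they need independent coordinates. To our knowledge, no sharp lower bound for the volume of sections of intermediate dimension in Löwner position has appeared.

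Two ingredients of Barthe's proof will be used below. One is his transport map. The other is the Ball--Barthe inequality~\cite{Ball89,Barthe}: under \eqref{eq:John}, for all $d_j>0$,
\begin{equation}\label{eq:BB}
\det\Big(\sum_jc_jd_j\,u_j\otimes u_j\Big)\geq\prod_jd_j^{c_j}.
\end{equation}

We write $N$ for a standard normal random variable and $\varphi$ for its density. The function $T(x)=-\ln\mathbb P(N>x)$ maps $N$ to an exponential variable of mean $1$. Its derivative is the \emph{Gaussian hazard rate} $h$, which satisfies
\begin{equation}\label{eq:hazard}
\frac1{h(x)}=\frac{\e^{-T(x)}}{\varphi(x)}=\int_0^\infty\e^{-xt-t^2/2}\di t.
\end{equation}
Set $\mu(x)=(\ln h)'(x)=h(x)-x$. Then
\begin{equation}\label{eq:riccati}
\mu'=h\mu-1=\mu^2+x\mu-1.
\end{equation}
By \eqref{eq:hazard}, $\mu(x)$ and $-\mu'(x)$ are the mean and the variance of the probability density proportional to $\e^{-xt-t^2/2}$ on $t>0$. Thus, $\mu>0$ and $-1<\mu'<0$. Finally, define
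\[
\psi(b)=\E\ln h(N+b),\qquad
L(q,y)=\begin{cases}\ln q+\psi(y/q),&\text{if }q>0,\\ \ln y,&\text{if }q=0\text{ and }y>0.\end{cases}
\]

\subsection{Ingredients of the proof}

For a linear subspace $E\subset\R^{n+1}$ and a vector $y\in\R^{n+1}$, consider the largest weighted section of $C$ parallel to $E$:
\[
A(E,y):=\sup_{p\in E^\perp}\int_{C\cap(p+E)}\e^{-\ip yz}\di z.
\]
The main step, carried out in Section~\ref{sec:cones}, bounds this quantity by a product with one factor for each $u_j$. We write $P_F$ for the orthogonal projection onto a subspace $F$.

\begin{theorem}\label{th:cone}
Let $E\subset\R^{n+1}$ be a subspace of codimension $r\leq n$, let $y\in\R^{n+1}$, and let $\sigma>0$. Put $y_j=\ip y{u_j}$ and $q_j=\sigma|P_{E^\perp}u_j|$, and assume that $y_j>0$ whenever $q_j=0$. Then
\[
\ln A(E,y)\geq\frac r2\ln\frac{\e\sigma^2}{2\pi}-\sum_jc_jL(q_j,y_j).
\]
\end{theorem}

By \eqref{eq:John}, the weighted sums of $y_j$, $y_j^2$ and $q_j^2$ do not depend on the choice of the points $u_j$. We therefore need a quadratic majorant of $L$, which is found in Section~\ref{sec:hazard}.

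\begin{proposition}\label{prop:scalar}
Let $0\leq\kappa\leq0.006$ and $\sigma=\sqrt{2\pi}\,\e^{\kappa-1}$. For all real $q,y\geq0$, not both zero,
\[
L(q,y)\leq y-1+\kappa(1-y)^2+\frac{q^2}{2\sigma^2}.
\]
Equality holds only for $(q,y)=(0,1)$ and $(q,y)=(\sigma,0)$.
\end{proposition}

The two equality cases correspond to the vertices of $\Delta_n$ inside and outside a fixed face. The only numerical input is a table of nine values of $\psi'$, for which we give an error bound.

In Section~\ref{sec:completion}, the Brunn--Minkowski inequality provides vectors $y$ for which $A(E,y)$ is controlled by the central section. Applying the two results above with $\dim E=k$ and with $\dim E=k+1$ then gives Theorem~\ref{th:main}.

\section{A lower bound for weighted sections of cones}\label{sec:cones}

In this section, we prove Theorem~\ref{th:cone}. Let $F=E^\perp$ and $\theta_j=P_Fu_j$, and for $g\in\R^{n+1}$ write $g_j=\ip g{u_j}$. For any positive rates $\ell_j$, Barthe's map
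\[
g\mapsto\sum_jc_j\frac{T(g_j)}{\ell_j}u_j
\]
takes values in $C$, but it hits a given proper affine subspace with Gaussian probability zero. We will let the rates depend on a parameter $\xi\in F$, and choose $\xi$ for each $g$ so that the image lies in a prescribed translate $\nabla\chi(\xi)+E$. The parameter is found by minimising a function on $F$. At the minimum, the Hessian is positive semidefinite, so its determinant is controlled by its trace. This is the mechanism of the Alexandrov--Bakelman--Pucci method, as used by Cabré~\cite{Cabre} for isoperimetric inequalities and by Brendle~\cite{Brendle} for the logarithmic Sobolev inequality.

For $q_j>0$ and $\xi\in F$, put
\[
b_j=\frac{y_j}{q_j},\qquad x_j=\frac{\ip\xi{\theta_j}}{q_j},\qquad
\ell_j(\xi)=q_j\,h(b_j+x_j),\qquad v_j(\xi)=\frac{\mu(b_j+x_j)}{q_j}.
\]
For $q_j=0$, put $\ell_j=y_j$ and $v_j=0$. In both cases, $\ell_j>0$, and $\mu(x)=h(x)-x$ gives
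\begin{equation}\label{eq:rates}
\nabla\ln\ell_j=v_j\theta_j
\qquad\text{and}\qquad
\ell_j-q_j^2v_j=\ip{y+\xi}{u_j}.
\end{equation}
The second identity is the reason for using the hazard rate. Define
\[
t_j=\frac{T(g_j)}{\ell_j(\xi)},\qquad Z(g,\xi)=\sum_jc_jt_ju_j\in C.
\]

The proof has three steps: we construct $\chi$, select $\xi$, and estimate a Jacobian.

\begin{lemma}[Poisson equation]\label{lem:poisson}
For each $j$ with $q_j>0$, there is a smooth increasing function $f_j:\R\to\R$ with $f_j(x)=O(x^2)$ as $x\to-\infty$, such that
\[
\chi(\xi)=\frac{|\xi|^2}{4\sigma^2}+\sum_{q_j>0}c_jf_j(x_j)
\]
satisfies, on $F$,
\begin{equation}\label{eq:poisson}
\sigma^2\Delta\chi-\ip\xi{\nabla\chi}+\sum_jc_j\ln\ell_j=\frac r2-\frac{|\xi|^2}{2\sigma^2}+\sum_jc_jL(q_j,y_j).
\end{equation}
\end{lemma}

\begin{proof}
Define $f_j$ by $f_j(0)=0$ and
\[
f_j'(x)=\frac1{\varphi(x)}\int_{-\infty}^x\big(\psi(b_j)-\ln h(b_j+s)\big)\varphi(s)\di s.
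\]
The bracket is decreasing in $s$ and has Gaussian mean zero, so $f_j'>0$. Since $(\ln h)''$ is bounded, the bracket is $O(1+s^2)$. Hence, $f_j'(x)=O(|x|)$ as $x\to-\infty$.

As $\sigma|\theta_j|=q_j$, the operator $\sigma^2\Delta-\ip\xi\nabla$ maps $f_j(x_j)$ to
\[
f_j''(x_j)-x_jf_j'(x_j)=\psi(b_j)-\ln h(b_j+x_j)=L(q_j,y_j)-\ln\ell_j.
\]
It maps $\frac{|\xi|^2}{4\sigma^2}$ to $\frac r2-\frac{|\xi|^2}{2\sigma^2}$. For $q_j=0$, we have $\ln\ell_j=L(q_j,y_j)$. Summing gives \eqref{eq:poisson}.
\end{proof}

Consider the following symmetric operators, acting on $F$ and on $\R^{n+1}$, respectively:
\[
M(g,\xi)=\nabla^2\chi(\xi)+\sum_jc_jt_jv_j\,\theta_j\otimes\theta_j,
\qquad
D(g,\xi)=\sum_jc_j\frac{h(g_j)}{\ell_j(\xi)}\,u_j\otimes u_j.
\]
We call a pair $(g,\xi)$ \emph{admissible} if $P_FZ(g,\xi)=\nabla\chi(\xi)$ and $M(g,\xi)$ is positive semidefinite.

\begin{lemma}[Selection of the parameter]\label{lem:selection}
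For every $g\in\R^{n+1}$, there is $\xi\in F$ such that $(g,\xi)$ is admissible.
\end{lemma}

\begin{proof}
Let
\[
W(\xi)=\frac{|\xi|^2}{4\sigma^2}+\sum_{q_j>0}c_j\bigg(f_j(x_j)-T(g_j)\int_0^{x_j}\frac{\di s}{h(b_j+s)}\bigg).
\]
Then $\nabla W=\nabla\chi-P_FZ(g,\cdot)$, and $\nabla^2W=M(g,\cdot)$ by \eqref{eq:rates}. Thus, it suffices to show that $W$ attains its minimum.

For $x_j\geq0$, the $j$th bracket is at least $-T(g_j)x_j/h(b_j)$, because $f_j$ and $h$ are increasing. As $x_j\to-\infty$, the bracket tends to $+\infty$: indeed, $T(g_j)>0$ and $1/h(s)\geq\e^{s^2/2}$ for $s\leq0$, whereas $f_j(x_j)=O(x_j^2)$. Therefore, $W(\xi)\geq\frac{|\xi|^2}{4\sigma^2}-O(1+|\xi|)$, and the minimum exists.
\end{proof}

\begin{lemma}[Jacobian estimate]\label{lem:jacobian}
Let $\gamma$ be the standard Gaussian density on $\R^{n+1}$. If $(g,\xi)$ is admissible and $z=Z(g,\xi)$, then
\[
\gamma(g)\,\frac{\det M(g,\xi)}{\det D(g,\xi)}\leq
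\sigma^{-2r}\exp\Big(-\frac r2+\sum_jc_jL(q_j,y_j)-\frac{|\xi|^2}{2\sigma^2}-\ip yz\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:John}, $\gamma(g)=\prod_j\varphi(g_j)^{c_j}$. Using \eqref{eq:BB}, \eqref{eq:hazard} and $T(g_j)=\ell_jt_j$, we obtain
\[
\frac{\gamma(g)}{\det D}\leq\prod_j\Big(\frac{\ell_j\varphi(g_j)}{h(g_j)}\Big)^{c_j}
=\exp\Big(\sum_jc_j\ln\ell_j-\sum_jc_jt_j\ell_j\Big).
\]
Applying $\lambda\leq\e^{\lambda-1}$ to the nonnegative eigenvalues of $\sigma^2M$ gives
\[
\det M\leq\sigma^{-2r}\e^{\sigma^2\tr M-r}
=\sigma^{-2r}\exp\Big(\sigma^2\Delta\chi+\sum_jc_jt_jq_j^2v_j-r\Big).
\]
We multiply these two estimates. By \eqref{eq:rates} and $P_Fz=\nabla\chi(\xi)$, the terms containing $t_j$ add up to
\[
-\sum_jc_jt_j(\ell_j-q_j^2v_j)=-\ip{y+\xi}z=-\ip yz-\ip\xi{\nabla\chi}.
\]
The claim now follows from \eqref{eq:poisson}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cone}]
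For fixed $\xi$, the derivative of $g\mapsto Z(g,\xi)$ is the positive definite operator $D$, so this map is injective. Consequently, $(g,\xi)\mapsto(Z(g,\xi),\xi)$ is a diffeomorphism of $\R^{n+1}\times F$ onto an open set. It follows that
\[
U=\big\{(w,\xi)\in E\times F:\ w+\nabla\chi(\xi)=Z(g,\xi)\text{ for some }g\big\}
\]
is open in $E\times F$, and that the corresponding $g=\Gamma(w,\xi)$ is unique and smooth on $U$. Note that $w+\nabla\chi(\xi)\in C$ for $(w,\xi)\in U$.

Differentiating the equation defining $\Gamma$ yields
\[
D\di g=\mathrm dw+\nabla^2\chi\di\xi+\sum_jc_jt_jv_j\ip{\theta_j}{\mathrm d\xi}\,u_j.
\]
As a linear map of $(\mathrm dw,\mathrm d\xi)\in E\oplus F$, the right-hand side is block triangular, and its diagonal blocks are $I_E$ and $M$. Hence, the Jacobian of $\Gamma$ is $\det M/\det D$.

Let $U_+$ be the relatively closed subset of $U$ on which $(\Gamma(w,\xi),\xi)$ is admissible. By Lemma~\ref{lem:selection}, $\Gamma(U_+)=\R^{n+1}$. The area formula and Lemma~\ref{lem:jacobian} now give, with $\Lambda=\sum_jc_jL(q_j,y_j)$,
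\begin{align*}
1&\leq\int_{U_+}\gamma(\Gamma)\,\frac{\det M}{\det D}\di w\di\xi
\leq\sigma^{-2r}\e^{\Lambda-r/2}\int_F\e^{-\frac{|\xi|^2}{2\sigma^2}}\int_{C\cap(\nabla\chi(\xi)+E)}\e^{-\ip yz}\di z\di\xi\\[4pt]
&\leq\Big(\frac{2\pi}{\e\sigma^2}\Big)^{r/2}\e^{\Lambda}\,A(E,y).\qedhere
\end{align*}
\end{proof}

\section{An inequality for the Gaussian hazard rate}\label{sec:hazard}

We turn to Proposition~\ref{prop:scalar}. For $q=0$, it follows from $\ln y\leq y-1$. For $q>0$, substitute $y=qb$, put $R_\kappa=\sigma^{-2}=\frac{\e^{2-2\kappa}}{2\pi}$, and define
\begin{equation}\label{eq:Omega}
\Omega_\kappa(b)=\min_{q>0}\Big(-\ln q+qb-1+\kappa(1-qb)^2+\frac{R_\kappa}2q^2\Big),\qquad b\geq0.
\end{equation}
The expression in brackets is strictly convex in $q$. For $b=0$, its minimiser is $q=\sigma$, and
\[
\Omega_\kappa(0)=\tfrac12-\tfrac12\ln(2\pi)=\E\ln\varphi(N)+\E\,T(N)=\psi(0).
\]
Thus, we have to prove that $\psi(b)<\Omega_\kappa(b)$ for every $b>0$.

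Note that $R_\kappa>1.161$ for $0\leq\kappa\leq0.006$. The minimiser $q$ in \eqref{eq:Omega} and the number $y=qb$ satisfy
\[
R_\kappa q^2=(1-y)(1+2\kappa y).
\]
In particular, $y<1$ and $q<1$, so $y\leq b$. By the envelope theorem,
\[
\omega_\kappa(b):=\Omega_\kappa'(b)=q\big(1-2\kappa(1-y)\big),
\qquad
\partial_\kappa\Omega_\kappa(b)=(1-y)^2-R_\kappa q^2=-(1+2\kappa)y(1-y).
\]
The first formula shows that $0<\omega_\kappa\leq q$ and $R_\kappa q^2+b\omega_\kappa=1$. Therefore,
\begin{equation}\label{eq:omega}
R_\kappa\omega_\kappa^2+b\omega_\kappa\leq1,
\qquad
\omega_0(b)=\frac{\sqrt{b^2+4R_0}-b}{2R_0}.
\end{equation}
Integrating the second formula in $\kappa$ gives
\begin{equation}\label{eq:kappa}
\Omega_\kappa(b)\geq\Omega_0(b)-0.0061\min\big\{b,\tfrac14\big\}.
\end{equation}

We will compare $\omega_\kappa$ with
\[
m(b):=\psi'(b)=\E\,\mu(N+b).
\]

\begin{lemma}[Moment relations]\label{lem:moments}
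Let $m_i(b)=\E\,\mu(N+b)^i$. Then
\[
m_2=1-bm\qquad\text{and}\qquad bm'\geq\frac{2m_2}m-3m.
\]
\end{lemma}

\begin{proof}
Gaussian integration by parts gives $m_i'=\E\big(N\mu(N+b)^i\big)$. Evaluating \eqref{eq:riccati} at $N+b$ and taking expectations, we find $m'=m_2+bm+m'-1$, which is the first claim.

If we multiply \eqref{eq:riccati} by $2\mu$ before taking expectations, we get $m_2'=2(m_3+bm_2+m_2'-m)$. Since $m_2'=-m-bm'$, this means that
\[
bm'=2m_3+2bm_2-3m.
\]
By the Cauchy--Schwarz inequality, $m_3\geq m_2^2/m$. Hence, $m_3+bm_2\geq m_2(m_2+bm)/m=m_2/m$.
\end{proof}

Next, we record some values of $m$. For real $x$ and $s$, \eqref{eq:hazard} shows that $h(x)/h(x+\mathrm is)=\E\,\e^{-\mathrm isX}$, where $X$ is a random variable of variance less than $1$. For $|s|\leq1$, the modulus of this expectation is at least $\E\cos(s(X-\E X))\geq\frac12$. Thus, $h$ is analytic on the strip $|s|\leq1$, and $|h(x+\mathrm is)|\leq2h(x)$ there.

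Let $0\leq b\leq2$. Lemma~\ref{lem:moments} gives $m^2\leq m_2\leq1$, so $\E\,h(N+b)=b+m(b)\leq3$. Shifting the line of integration by $\pm\mathrm i$, we see that the Fourier transform of $\varphi(x)h(x+b)$ at the frequency $\lambda$ is at most $6\sqrt\e\,\e^{-|\lambda|}$ in modulus. By Poisson summation,
\[
\bigg|\,b+m(b)-\frac12\sum_{i\in\mathbb Z}\varphi\Big(\frac i2\Big)h\Big(b+\frac i2\Big)\bigg|\leq\frac{12\sqrt\e}{\e^{4\pi}-1}<7\cdot10^{-5}.
\]
This rapidly convergent sum and \eqref{eq:omega} give the following values, rounded to four decimals. Each entry in the last row is within $2$ of the true value.
\begin{equation}\label{eq:table}
\small
\begin{array}{c|ccccccccc}
b&0&0.25&0.5&0.75&1&1.25&1.5&1.75&2\\ \hline
m&.9032&.8082&.7248&.6518&.5882&.5329&.4848&.4430&.4066\\
\omega_0&.9221&.8220&.7337&.6568&.5903&.5329&.4834&.4408&.4040\\
10^4(\omega_0-m)&189&138&89&50&21&0&-14&-22&-26
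\end{array}
\end{equation}

\begin{lemma}[Small values of $b$]\label{lem:small}
For $0\leq b\leq2$, we have $\Omega_0(b)-\psi(b)\geq0.009\min\{b,\frac14\}$.
\end{lemma}

\begin{proof}
The hazard rate $h$ is convex on $\R$, as shown by Sampford~\cite{Sampford}. Hence, $m$ is convex and lies below its chords. On the other hand,
\[
0<\omega_0''(b)=2(b^2+4R_0)^{-3/2}<\tfrac15,
\]
so on an interval of length $\frac14$, the function $\omega_0$ lies at most $\frac1{640}<16\cdot10^{-4}$ below its chord. Therefore, on the eight consecutive intervals in \eqref{eq:table}, $10^4(\omega_0-m)$ is bounded from below by
\[
120,\quad71,\quad32,\quad3,\quad-18,\quad-32,\quad-40,\quad-44,
\]
respectively. We integrate these bounds, starting from $\Omega_0(0)=\psi(0)$. This gives $\Omega_0-\psi\geq0.012\,b$ on $[0,\frac14]$. Since all partial sums of the list are at least $92$, it also gives $\Omega_0-\psi\geq0.0023$ on $[\frac14,2]$.
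\end{proof}

\begin{lemma}[Large values of $b$]\label{lem:large}
For $b\geq2$ and $0\leq\kappa\leq0.006$, we have $m(b)>\omega_\kappa(b)$.
\end{lemma}

\begin{proof}
Let $R=1.161$ and $G(b)=Rm(b)^2+bm(b)-1$. By \eqref{eq:omega} and $R<R_\kappa$, it suffices to show that $G(b)>0$ for $b\geq2$. We have $G(2)>0$, because $m(2)>0.406$.

Suppose that $G$ has a first zero $b>2$, so that $G'(b)\leq0$, and put $x=bm(b)$. Then $\frac R4x^2+x\geq1$, which forces $x>0.809$. At this point $m_2=Rm^2$, so Lemma~\ref{lem:moments} gives $bm'\geq-(3-2R)m$. Since $2Rm+b=(2-x)/m>0$, we obtain
\[
bG'(b)=x+bm'\,\frac{2-x}m\geq x-(3-2R)(2-x)=1.678\,x-1.356>0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scalar}]
For $0<b\leq2$, Lemma~\ref{lem:small} and \eqref{eq:kappa} give $\Omega_\kappa(b)>\psi(b)$. For $b\geq2$, the difference $\Omega_\kappa-\psi$ is strictly decreasing by Lemma~\ref{lem:large}. Moreover, $\Omega_\kappa(b)\geq\ln b$ by \eqref{eq:Omega}, while $\psi(b)\leq\ln h(b)$ by the concavity of $\ln h$. As $h(b)/b\to1$, the difference has a nonnegative limit at infinity. Hence, it is positive for $b\geq2$ as well.
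\end{proof}

\section{Completion of the proof}\label{sec:completion}

We first combine Theorem~\ref{th:cone} with Proposition~\ref{prop:scalar}. Write $s_+=\max\{s,0\}$.

\begin{lemma}\label{lem:combined}
Let $E\subset\R^{n+1}$ be a subspace of dimension $d\geq1$. Suppose that $\ip y\one=d$, that $y_j=\ip y{u_j}\geq0$ for every $j$, and that $y_j>0$ whenever $u_j\in E$. Then
\[
\ln A(E,y)\geq0.006\,\big(d-|y|^2\big)_+.
\]
If $A(E,y)=1$, then for each $j$, either $u_j\in E$ and $y_j=1$, or $u_j\in E^\perp$ and $y_j=0$.
\end{lemma}

\begin{proof}
Take $\kappa$ and $\sigma$ as in Proposition~\ref{prop:scalar}, and let $r=n+1-d$. By \eqref{eq:John},
\[
\sum_jc_j=d+r,\qquad\sum_jc_jy_j=d,\qquad\sum_jc_jy_j^2=|y|^2,\qquad\sum_jc_jq_j^2=\sigma^2r.
\]
Theorem~\ref{th:cone} and Proposition~\ref{prop:scalar} therefore yield
\[
\ln A(E,y)\geq r\Big(\kappa-\frac12\Big)+\sum_jc_j\Big(1-y_j-\kappa(1-y_j)^2\Big)-\frac r2=\kappa\big(d-|y|^2\big).
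\]
The choices $\kappa=0$ and $\kappa=0.006$ give the inequality. If $A(E,y)=1$, then for $\kappa=0$ every pair $(q_j,y_j)$ is an equality case of Proposition~\ref{prop:scalar}, which is the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $p\in H^\perp$, let $\Phi(p)=\Vol k{C\cap(p+H)}$. This is finite because $H\subset\one^\perp$. Since $K$ contains the points $u_j$,
\begin{equation}\label{eq:inclusion}
K\cap(o+H)\supset\tfrac1{n+1}\big(C\cap(\one+H)\big).
\end{equation}
Thus, $\Vol k{K\cap(o+H)}\geq Q\,V_{n,k}$, where
\[
Q=\frac{k!}{(k+1)^{k+\frac12}}\,\Phi(\one).
\]

By the Brunn--Minkowski inequality, $\Phi^{1/k}$ is concave on the cone $P_{H^\perp}C$, which contains $\one$ in its interior. It is also positively homogeneous of degree one, so it has a linear majorant on this cone that touches it at $\one$. Outside the cone, $\Phi$ vanishes. Hence, there is $\nu\in H^\perp$ such that
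\begin{equation}\label{eq:support}
\ip\nu\one=1,\qquad\ip\nu{u_j}\geq0\ \text{ for all }j,\qquad
\Phi(p)\leq\Phi(\one)\ip\nu p_+^k\ \text{ for all }p\in H^\perp.
\end{equation}
Set $\tau=(k+1)|\nu|^2$. By the Cauchy--Schwarz inequality, $\tau\geq\frac{k+1}{n+1}$.

First, take $E=H$ and $y=k\nu$. No $u_j$ lies in $H$, so Lemma~\ref{lem:combined} applies. By \eqref{eq:support},
\[
A(E,y)\leq\Phi(\one)\max_{s\geq0}s^k\e^{-ks}=\Phi(\one)\e^{-k}.
\]
Also, $k-|y|^2\geq k(1-\tau)$. Stirling's bound $(k+1)!>\sqrt{2\pi}\,(k+1)^{k+\frac32}\e^{-k-1}$ then gives
\begin{equation}\label{eq:boundI}
Q>\frac{\sqrt{2\pi}}\e\,\exp\big(0.006\,k\,(1-\tau)_+\big).
\end{equation}

Second, take $E=H\oplus\R\nu$ and $y=(k+1)\nu$. If $u_j\in E$, then $y_j>0$, since otherwise $u_j$ would lie in $H$. Thus, Lemma~\ref{lem:combined} applies again. Each translate of $E$ is foliated by translates of $H$, so \eqref{eq:support} yields
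\[
A(E,y)\leq\frac{\Phi(\one)}{|\nu|}\int_0^\infty s^k\e^{-(k+1)s}\di s=\frac Q{\sqrt\tau}.
\]
Since $|y|^2=(k+1)\tau$, we conclude that
\begin{equation}\label{eq:boundII}
Q\geq\sqrt\tau\,\exp\big(0.006\,(k+1)(1-\tau)_+\big).
\end{equation}
Estimates \eqref{eq:boundI} and \eqref{eq:boundII} prove \eqref{eq:main-all}, and with it \eqref{eq:main} for $k=n$.

\smallskip

Now let $k\geq100$. If $\tau\geq1$, then $Q\geq\sqrt\tau\geq1$ by \eqref{eq:boundII}. If $\frac56\leq\tau<1$, then
\[
-\tfrac12\ln\tau<\frac{1-\tau}{2\tau}\leq0.6\,(1-\tau),
\]
so \eqref{eq:boundII} gives $Q>1$. If $\tau<\frac56$, then \eqref{eq:boundI} gives $Q>0.92\,\e^{0.1}>1$. This proves \eqref{eq:main}.

Suppose that equality holds in \eqref{eq:main}. Then \eqref{eq:inclusion} is an equality, $Q=\tau=1$, and $A(E,y)=1$ for the second choice of $E$ and $y$. Let $J=\{j:u_j\in E\}$. By Lemma~\ref{lem:combined}, $y_j=1$ for $j\in J$, and all other points $u_j$ lie in $E^\perp$. Consequently,
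\[
C=(C\cap E)\oplus(C\cap E^\perp),\qquad\sum_{j\in J}c_j\,u_j\otimes u_j=I_E,\qquad y=\sum_{j\in J}c_ju_j=P_E\one.
\]
As $H=E\cap y^\perp$ and $|y|^2=k+1$, it follows that
\[
C\cap(\one+H)=(\one-y)+(k+1)S,\qquad\text{where }S=\conv\{u_j:j\in J\}.
\]
Identify $(E,y)$ isometrically with $(\R^{k+1},\one)$. By \eqref{eq:John}, $S$ is then a $k$-dimensional body in Löwner position, and $Q=1$ says that $\Vol kS=\Vol k{\Delta_k}$. By the equality case of Barthe's theorem, $S$ is a regular simplex of edge length $\sqrt2$. Conversely, a section of the stated form has volume $V_{n,k}$.

\smallskip

It remains to treat $k=1$. Write $C\cap(\one+H)=\{\one+sw:-a\leq s\leq b\}$, where $w$ is a unit vector. Let $\nu_-$ and $\nu_+$ be inner normals of $C$ at the two endpoints, scaled so that $\ip{\nu_\pm}\one=1$. Then $\ip{\nu_-}w=\frac1a$ and $\ip{\nu_+}w=-\frac1b$. Since $0\leq\ip{\nu_\pm}{u_j}\leq|\nu_\pm|$, \eqref{eq:John} gives
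\[
\ip{\nu_-}{\nu_+}\geq0\qquad\text{and}\qquad|\nu_\pm|^2=\sum_jc_j\ip{\nu_\pm}{u_j}^2\leq|\nu_\pm|\,\ip{\nu_\pm}\one=|\nu_\pm|.
\]
Hence, $\frac1a+\frac1b\leq|\nu_--\nu_+|\leq\sqrt2$. This implies $\Phi(\one)=a+b\geq2\sqrt2$, that is, $Q\geq1$.
\end{proof}

\end{document}
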